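\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp bounds for independent arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every graph on $[n]$ with fewer than $(\pi^2/12-o(1))\,n^2/(k^2\log k)$ edges has an independent $k$-term arithmetic progression and that the constant $\pi^2/12$ is best possible. We find the order of the extremal function for all $n$ and $k$ and, when $n/(k\log k)\to\infty$, its asymptotics for all but countably many values of $\lim \log n/\log k$. We also show that the sub-Ramsey number $sr(m,k)$ has order $mk^2\log\log k$ once $m$ is large.
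\end{abstract}

Tur\'an's theorem \cite{Tu} tells us how many edges are needed to destroy every independent set of order $k$ in a graph on $n$ vertices. Suppose that the vertex set is $[n]=\{1,\dots,n\}$ and that we only wish to destroy those independent sets which form arithmetic progressions. For $n\ge k\ge 3$, let $f(n,k)$ be the least number of edges in a graph on $[n]$ such that every $k$-term arithmetic progression in $[n]$ contains an edge.

Conlon, Fox and Sudakov \cite{CFS} proved that $f(n,k)\ge \varepsilon n^2/(k^2\log k)$ for some absolute constant $\varepsilon>0$, leaving open whether the logarithm is needed. Geneson \cite{G26} recently gave a construction which shows that it is needed when $n$ has order $k^2\log k$. The number-theoretic core of his construction applies for $n$ between roughly $k^2$ and $k^3$.

Our main result is that the best value of $\varepsilon$ is $\pi^2/12+o(1)$ as $k\to\infty$ (Theorems~\ref{thm:lower} and~\ref{thm:sharp}). We also show that
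\[f(n,k)=\Theta\left(\frac nk+\frac{n^2}{k^2\log k}\right)\]
for all $n\ge k\ge3$ (Theorem~\ref{thm:order}). The constant $\pi^2/12$ is not attained at every scale, and Theorem~\ref{thm:asymp} gives the correct one, as the value of a linear program, for almost every rate of growth of $n$. Finally, we turn to rainbow progressions, the main application in \cite{CFS}. Here the factor $\log k$ turns out not to be the truth for large color classes, where it should be replaced by $\log\log k$ (Theorem~\ref{thm:sr}).

Throughout, logarithms are natural and $D=n/k$. We write $X\ll Y$ for $X=O(Y)$. An integer is {\it $y$-rough} if it has no prime factor $p\le y$, and its {\it $y$-smooth part} is its largest divisor composed of such primes. Besides the prime number theorem and Mertens' estimates, we use two standard facts about the number $\Phi(x,y)$ of $y$-rough integers in $[1,x]$ (see Chapter III.6 of \cite{Te}):
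\begin{equation}\label{eq:rough}
\Phi(x,y)\ll 1+\frac{x}{\log y},\qquad\qquad \Phi(x,y)\sim\frac{e^{-\gamma}x}{\log y}.
\end{equation}
The first holds for $x\ge1$ and $y\ge2$. The second, in which $\gamma$ is Euler's constant, holds when $y\to\infty$ and $\log x/\log y\to\infty$.

The argument in \cite{CFS} uses only rough or prime common differences, so that no edge is relevant to two of them. We allow an edge to be relevant to many differences and give the difference $d$ the weight
\[w(d)=\sum_{b\mid d}\mu(b)\frac{\log k}{\log bk}=\int_0^\infty e^{-u}\prod_{p\mid d}\left(1-p^{-u/\log k}\right)du\ \ge 0,\]
where $\mu$ is the M\"obius function. We need two lemmas about these weights. The first is an inequality of Lubell's type \cite{Lu}, and its proof is a version of the von Mangoldt chain method of Alexeev et al.~\cite{ABL}.

\begin{lemma}\label{lem:lym}
Let $\mathcal D$ be a set of divisors of $s$, none of which divides another, with $s/d\le k$ for all $d\in\mathcal D$. Then $\sum_{d\in\mathcal D}w(d)\le1$.
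\end{lemma}

\begin{proof}
For each prime power $q=p^i>1$ dividing $s$, let $X_q$ be an exponential random variable of rate $\log p$, all independent. Write $q\,\|\,d$ if $q$ is the exact power of $p$ in $d$. Let $E_d$ be the event that $X_q<X_{q'}$ whenever $q\,\|\,d$, $q'\mid s$ and $q'\nmid d$. The minimum of these $X_{q'}$ is exponential of rate $\log(s/d)\le\log k$ (infinite if $s=d$) and is independent of the $X_q$ with $q\,\|\,d$. The integral formula for $w$ therefore gives $\mathbb P(E_d)\ge w(d)$. If $d,d'\in\mathcal D$ are distinct, there are $q\,\|\,d$ and $q'\,\|\,d'$ with $q\nmid d'$ and $q'\nmid d$. Then $E_d$ implies $X_q<X_{q'}$ and $E_{d'}$ implies the reverse, so the events are disjoint.
\end{proof}

\begin{lemma}\label{lem:mean}
Fix $Y\ge2$. As $\min(x,k)\to\infty$, the sum of $w(d)$ over the $Y$-rough $d$ with $1<d\le x$ is $(1+o(1))x/\log k$.
\end{lemma}

\begin{proof}
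Let $\chi$ be the indicator function of the $Y$-rough integers and $\delta$ their density. Put $F(b)=\log b\log k/\log bk$ and $a(b)=-\mu(b)\chi(b)F(b)$. For $Y$-rough $d>1$, we have $w(d)\log k=\sum_{b\mid d}a(b)$, while $a(1)=0$. We must therefore show that $\sum_{bc\le x}a(b)\chi(c)\sim x$.

The prime number theorem gives $\sum_{b\le y}\mu(b)\chi(b)\ll_Y y/\log^3 2y$. Since $F$ is increasing and $0\le F(b)\le\log b$, partial summation gives $\sum_{b\le y}a(b)\ll_Y y/\log^2 2y$, uniformly in $k$. Hence the terms with $b>\sqrt x$ contribute $O_Y(\sum_{c\le\sqrt x}x/(c\log^2x))=o(x)$, while the others contribute
\[\delta x\sum_{b\le\sqrt x}\frac{a(b)}b+O_Y(\sqrt x\log x).\]
The same bound shows that $\sum a(b)/b$ converges uniformly in $k$. As $k\to\infty$, it thus tends to $-\sum\mu(b)\chi(b)(\log b)/b$. This is the derivative at $s=1$ of $1/\sum\chi(b)b^{-s}$, which is $1/\delta$.
\end{proof}

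We can now prove the lower bound.

\begin{theorem}\label{thm:lower}
As $k\to\infty$, uniformly in $n\ge k$,
\[f(n,k)\ge\left(\frac{\pi^2}{12}-o(1)\right)\frac{n^2}{k^2\log k}.\]
\end{theorem}

\begin{proof}
Since $f(n,k)\ge1$, we may assume that $D\ge\sqrt{\log k}$, so that $D\to\infty$. Fix an integer $Y\geq 2$ and let $\mathcal D$ be the set of $Y$-rough integers in $(D/Y,D]$. No element of $\mathcal D$ divides another. For each $d\in\mathcal D$, cutting $[n]$ into intervals of length $kd$ gives $d\lfloor D/d\rfloor$ disjoint $k$-term progressions of difference $d$. Give each of them weight $w(d)$.

An edge $\{x,x+s\}$ lies in at most one of the progressions for each $d$, and then only if $d\mid s$ and $s/d<k$. By Lemma~\ref{lem:lym}, the progressions containing it have total weight at most one. If every progression contains an edge, the number of edges is therefore at least
\[\sum_{d\in\mathcal D}w(d)\,d\lfloor D/d\rfloor=\sum_{l\le Y}\ \sum_{d\in\mathcal D,\ d\le D/l}d\,w(d)=(1+o(1))\frac{D^2}{2\log k}\sum_{l\le Y}\left(\frac1{l^2}-\frac1{Y^2}\right),\]
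by Lemma~\ref{lem:mean} and partial summation. Letting $Y\to\infty$ completes the proof.
\end{proof}

We now construct graphs. The idea of multiplying primes together in groups, so that one edge length serves many differences, is due to Geneson \cite{G26}. We group only the two smallest relevant prime factors of a difference, which works for every $n$, and we place the edges so as not to lose a constant factor.

Fix $0<\eta<1/100$ and let $k$ be large in terms of $\eta$. Let $z$ be the largest power of $2$ with $z\le\eta\log k$ and put $K=k^{1-5\eta}$. Let $Q$ be the product, over the primes $p\le z$, of the largest power of $p$ not exceeding $z^3$. Then $Q\le z^{3\pi(z)}\le k^{4\eta}$. For a positive integer $P$, a {\it bundle of scale $P$} is a set of integers in $[P/4,P]$ whose least common multiple is at most $KP$. In particular, a single integer forms a bundle. A graph on $[n]$ {\it blocks} $d$ if every $k$-term progression of difference $d$ contains an edge.

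\begin{lemma}\label{lem:block}
Let $B\subseteq[\beta P,P]$ be a bundle of scale $P$, where $1/4\le\beta\le1$. Then there is a graph with at most
\[P\left\lfloor\frac{D}{(1-\eta)\beta P}\right\rfloor\le5D\]
edges which blocks $ur$ for all $r\in B$ and $u\mid Q$.
\end{lemma}

\begin{proof}
Let $s=Q\operatorname{lcm}(B)\le k^{1-\eta}P$ and let $T$ be the least integer with $T\ge(1-\eta)\beta kP$ and $T\equiv P\pmod s$. Let $X$ be the set of integers in $\bigcup_{i\ge1}[iT,iT+P)$ and join $x$ to $x+s$ whenever $x\in X$ and $x+s\le n$. There are at most $P\lfloor n/T\rfloor$ edges, as required.

By the choice of $T$, successive elements of $X$ differ by $1$ modulo $s$. Consider a progression with first term $a$ and difference $d=ur$, noting that $d\mid s$. The interval $[a+P,a+P+uT)$ contains $uP\ge d$ successive elements of $X$, so one of them, say $x$, is congruent to $a$ modulo $d$. Moreover,
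\[x+s\le a+u(P+T+s)\le a+u(k-1)\beta P\le a+(k-1)d.\]
Hence $x$ and $x+s$ are both terms of the progression.
\end{proof}

Every $k$-term progression in $[n]$ has difference $d\le2D$. If the $z$-smooth part of $d$ does not divide $Q$, then $d$ is a multiple of one of at most $z$ prime powers exceeding $z^3$. There are at most $2D/z^2$ such $d$, and blocking them one at a time takes $O(D^2/z^2)=o(D^2/\log k)$ edges. All other differences are blocked if we cover the $z$-rough integers up to $2D$ by bundles and apply Lemma~\ref{lem:block} to each bundle.

\begin{lemma}\label{lem:cover}
Let $N\ge1$ and $z\le x\le y\le k$. Among the $z$-rough integers up to $N$,
\begin{itemize}
\item[(i)] those with at least two prime factors $p\le y$, counted with multiplicity, can be covered by $O_\eta(N\log y/\log^2k)$ bundles;
\item[(ii)] those of the form $pc$, with $p\le x$ prime and $c$ $y$-rough, can be covered by $O_\eta\big((\min(x,N)+N\log x/\log y)/\log k\big)$ bundles;
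\item[(iii)] all of them can be covered by $O_\eta(1+N/\log k)$ bundles.
\end{itemize}
\end{lemma}

\begin{proof}
For each power of two $A\ge z$, split the primes in $(A,2A]$ into as few groups as possible of size at most $1+\log K/(2\log2A)$. Each group has product at most $2A\sqrt K$, and the number of groups is $O(1+A/\log k)=O_\eta(A/\log k)$.

For (i), write the integer as $p_1p_2c$, where $p_1\le p_2$ are its two smallest prime factors, and suppose $p_i\in(A_i,2A_i]$. Then $c$ is $A_2$-rough. Fixing $c$ and letting each $p_i$ vary in its group gives a bundle of scale $4A_1A_2c$. By (\ref{eq:rough}), the number of bundles is
\[\ll_\eta\sum_{A_1\le A_2\le y,\ A_1A_2\le N}\frac{A_1A_2}{\log^2k}\left(1+\frac{N}{A_1A_2\log A_2}\right)\ll\frac{N\log y}{\log^2k},\]
since each of the $O(\log y)$ values of $A_2$ contributes $O(N/\log^2k)$.

For (ii), fix $c$ and let $p$ vary in its group. The number of bundles is
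\[\ll_\eta\sum_{A\le\min(x,N)}\frac A{\log k}\left(1+\frac N{A\log y}\right),\]
which gives the bound. For (iii), take $x=y=k$ in (i) and (ii) and cover the $O(1+N/\log k)$ remaining integers, which are $k$-rough, one at a time.
\end{proof}

This already determines the order of $f(n,k)$.

\begin{theorem}\label{thm:order}
For all $n\ge k\ge3$, $f(n,k)=\Theta\big(n/k+n^2/(k^2\log k)\big)$.
\end{theorem}

\begin{proof}
There are $\lfloor n/k\rfloor$ disjoint progressions of difference $1$, which together with the bound from \cite{CFS} gives the lower bound. The upper bound is trivial for bounded $k$. For large $k$, apply Lemma~\ref{lem:cover}(iii) with $\eta=1/200$ and $N=2D$, spending at most $5D$ edges on each bundle.
\end{proof}

To keep track of the constant, we count the edges more carefully.

\begin{lemma}\label{lem:count}
Fix $\eta,\epsilon,C'>0$ and suppose that $k\to\infty$ and $D/\log k\to\infty$. Let $W\subseteq(\epsilon D,2D]$ be a set of integers such that
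\begin{itemize}
\item[(a)] the $z$-rough integers up to $2D$ which are not in $W$ can be covered by $O(\eta D/\log k)$ bundles;
\item[(b)] for each integer $P\in(\epsilon D,2D]$, with $P'=\lceil(1-\eta)P\rceil$, the set $W\cap(P',P]$ can be covered by $(C'+o(1))(P-P')/\log k$ bundles of scale $P$.
\end{itemize}
Then $f(n,k)\le\big(\frac{\pi^2}{12}C'+O(\eta+\eta C')\big)D^2/\log k$.
\end{lemma}

\begin{proof}
The bundles in (a) cost $O(\eta D^2/\log k)$ edges. Cover $W$ by a bounded number of disjoint intervals $(P',P]$ and put $D'=D/(1-\eta)^2$. By Lemma~\ref{lem:block}, a bundle of scale $P$ inside $(P',P]$ costs at most $P\lfloor D'/P\rfloor$ edges, and this is at most $x\lfloor D'/x\rfloor/(1-\eta)$ for every $x\in(P',P]$. The bundles in (b) therefore cost at most
\[\frac{C'+o(1)}{(1-\eta)\log k}\int_0^\infty x\lfloor D'/x\rfloor\,dx=\frac{C'+o(1)}{(1-\eta)\log k}\cdot\frac{\pi^2}{12}D'^2\]
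edges in total.
\end{proof}

It follows that the constant in Theorem~\ref{thm:lower} cannot be increased.

\begin{theorem}\label{thm:sharp}
If $k\to\infty$, $n/(k\log k)\to\infty$ and $n=k^{1+o(1)}$, then
\[f(n,k)=\left(\frac{\pi^2}{12}+o(1)\right)\frac{n^2}{k^2\log k}.\]
\end{theorem}

\begin{proof}
Let $W$ be the set of primes in $(\epsilon D,2D]$. Any other integer up to $2D$ is at most $\epsilon D$ or composite. By Lemma~\ref{lem:cover}(iii), and (i) with $y=N=2D$, the $z$-rough ones can be covered by $O_\eta(1+\epsilon D/\log k+D\log D/\log^2k)$ bundles. As $\log D=o(\log k)$, condition (a) holds if $\epsilon$ is small in terms of $\eta$. Any $1+\lfloor\log K/\log P\rfloor$ primes in $(P',P]$ form a bundle of scale $P$, so the prime number theorem gives (b) with $C'=1/(1-5\eta)$. Now apply Lemma~\ref{lem:count}, let $\eta\to0$ and compare with Theorem~\ref{thm:lower}.
\end{proof}

One might guess that the hypothesis $n=k^{1+o(1)}$ is unnecessary, but this is false. Suppose that $D=k^{\theta+o(1)}$ with $\theta>1$ fixed. In the proof of Theorem~\ref{thm:lower}, a prime $d\in\mathcal D$ then exceeds $k$. If $d\mid s$, it divides every $d'\mid s$ with $s/d'<k$, so no edge lies in progressions for both $d$ and another element of $\mathcal D$. We may thus raise its weight from $\log d/\log dk$ to $1$, which improves the lower bound by a factor $1+1/(\theta^2+\theta)$.

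To find the true constant, we optimize over all weights which depend only on the sizes of the prime factors. For $0<\theta<\infty$, let $\Omega_\theta$ be the space of finite multisets $\{\alpha_1,\dots,\alpha_l\}$ of positive reals with sum $\theta$. Let $\Omega_\infty$ be the space of finite, possibly empty, multisets of reals in $(0,1]$. Multisets of different sizes lie in different components. We give these spaces the measures which, on ordered $l$-tuples, are
\[d\rho_\theta=\frac{d\alpha_1\cdots d\alpha_{l-1}}{l!\,\alpha_1\cdots\alpha_l},\qquad d\rho_\infty=e^{-\gamma}\,\frac{d\alpha_1\cdots d\alpha_l}{l!\,\alpha_1\cdots\alpha_l}.\]
For a finite sequence $\sigma$ of positive reals and an index set $I$, write $\sigma_I=\{\sigma_i:i\in I\}$. A family $\mathcal I$ of index sets is {\it balanced} if $\sum_{i\notin I}\sigma_i$ is the same for all $I\in\mathcal I$ and is at most $1$. A continuous, compactly supported $\phi:\Omega_\theta\to[0,\infty)$ is {\it admissible} if $\sum_{I\in\mathcal I}\phi(\sigma_I)\le1$ for every $\sigma$ and every balanced $\mathcal I$ with all $\sigma_I\in\Omega_\theta$. Define
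\[C(\theta)=\sup\left\{\int\phi\,d\rho_\theta:\phi\text{ admissible}\right\}.\]
Rescaling $\Omega_\theta$ to $\Omega_1$ shows that $\theta C(\theta)$ is nondecreasing on $(0,\infty)$, so $C$ has at most countably many discontinuities.

We will use the fractional form of the Frankl--R\"odl--Pippenger theorem, due to Kahn \cite{Ka}. Suppose that nonnegative weights are placed on subsets of bounded size of a finite set $V$, so that each element lies in sets of total weight at least $1$ and each pair lies in sets of total weight $o(1)$. If the sum of all the weights is $\tau$, then $V$ can be covered by at most $(1+o(1))\tau$ of the sets of positive weight.

\begin{theorem}\label{thm:asymp}
Suppose that $k\to\infty$ and $\log(n/k)/\log k\to\theta$, where either $\theta=\infty$ or $\theta>0$ is a point of continuity of $C$. Then
\[f(n,k)=\left(\frac{\pi^2}{12}C(\theta)+o(1)\right)\frac{n^2}{k^2\log k}.\]
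\end{theorem}

\begin{proof}
We start with the lower bound. The {\it type} of $d$ is the multiset of the numbers $\theta\log p/\log d$ over the prime factors $p$ of $d$ if $\theta<\infty$, and of the numbers $\log p/\log k$ over its prime factors $p\le k$ if $\theta=\infty$. Fix an admissible $\phi$ and let $\tilde w(d)$ be its value at the type of $d$. By the prime number theorem and (\ref{eq:rough}), $\sum_{d\le x}\tilde w(d)=(\int\phi\,d\rho_\theta+o(1))x/\log k$ when $\log x/\log k\to\theta$.

We claim that, for fixed $Y$ and uniformly in $s$, the sum of $\tilde w(d)$ over the $d\in(D/Y,D]$ with $d\mid s$ and $s/d<k$ is at most $1+o(1)$. Since $\phi$ has compact support, there is $\epsilon>0$ such that every contributing $d$ is $k^\epsilon$-rough and has a type of bounded size. Let $\sigma$ list the numbers $\log p/\log k$ over the prime factors $p>k^\epsilon$ of $s$, with multiplicity, omitting those with $p>k$ if $\theta=\infty$. If any $d$ contributes, then $\sigma$ has bounded length and bounded entries. Distinct contributing $d$ give distinct index sets $I$, and the sums $\sum_{i\notin I}\sigma_i$ are at most $1$ and differ by $o(1)$. If the claim failed, we could pass to a subsequence along which $\sigma$ converges and the family of index sets is constant. The limit would contradict admissibility.

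The proof of Theorem~\ref{thm:lower}, run with $\tilde w$ and all $d\in(D/Y,D]$, now gives the lower bound. This holds for every $\theta\in(0,\infty]$, so $C$ is finite by Theorem~\ref{thm:order}.

For the upper bound, we use Lemma~\ref{lem:count}. Put $\kappa=k^{1-6\eta}$ and $\theta'=\theta/(1-6\eta)$, and from now on define types using $\kappa$ and $\theta'$. Choose $\epsilon$ small in terms of $\eta$ and $\theta$, and then $L$ large. Let $W$ be the set of squarefree $k^{2\epsilon}$-rough integers in $(\epsilon D,2D]$ whose type has at most $L$ elements.

We first check (a). By Lemma~\ref{lem:cover}, with $x=k^{2\epsilon}$ and $y=k^{\sqrt\epsilon}$ in (i) and (ii), the $z$-rough integers up to $2D$ which are at most $\epsilon D$ or not $k^{2\epsilon}$-rough can be covered by $O_\eta(\sqrt\epsilon D/\log k)$ bundles. Of the remaining integers, $O(D/k^{2\epsilon})$ are not squarefree. If $\theta<\infty$, no type of a remaining integer has more than $L$ elements. If $\theta=\infty$, then by (\ref{eq:rough}) the number of squarefree ones with such a type is
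\[\ll\frac1{L!}\Big(\sum_{k^{2\epsilon}<p\le k}\frac1p\Big)^L\frac D{\epsilon\log k}\le\frac{\eta D}{\log k}.\]
Covering these integers one at a time gives (a).

For (b), we pass to the dual program. Let $\Omega^*\subset\Omega_{\theta'}$ consist of the multisets with at most $L$ elements, all at least $\epsilon$, and let $\rho$ be the restriction of $\rho_{\theta'}$ to $\Omega^*$. Let $Z$ be the space of pairs $(\sigma,\mathcal I)$ in which all $\sigma_i\ge\epsilon$ and $\mathcal I$ is a nonempty balanced family with all $\sigma_I\in\Omega^*$. Both spaces are compact. A measure $\nu$ on $Z$ induces a measure $\nu^*$ on $\Omega^*$ by $\int\psi\,d\nu^*=\int\sum_{I\in\mathcal I}\psi(\sigma_I)\,d\nu$.

We claim that $\nu^*\ge\rho$ for some $\nu$ of mass at most $C(\theta')$. The signed measures lying below some such $\nu^*$ form a weak-$*$ closed convex set. If $\rho$ is not in this set, the Hahn--Banach theorem gives a continuous $\phi$ on $\Omega^*$, necessarily nonnegative, with
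\[\int\phi\,d\rho>C(\theta')\max_Z\sum_{I\in\mathcal I}\phi(\sigma_I).\]
Normalize so that the maximum is $1$, cut $\phi$ off continuously near the null set where some element equals $\epsilon$, and extend it by zero. This gives an admissible function with integral exceeding $C(\theta')$, a contradiction.

We use $\nu$ to produce bundles in $V=W\cap(P',P]$. Let $\xi=\eta^2/(L+1)$. Choose $(\sigma,\mathcal I)$ according to $\nu$ and $t$ according to Lebesgue measure on $[\log P'-\eta^2,\log P]$. Put $\beta_i=t\sigma_i/\theta'$ if $\theta<\infty$ and $\beta_i=\sigma_i\log\kappa$ if $\theta=\infty$. Independently for each $i$, pick a prime $p_i$ with $\log p_i\in[\beta_i,\beta_i+\xi]$, with probability proportional to $(\log p_i)/p_i$. This probability is $(1+o(1))(\log p_i)/(\xi p_i)$.

If $\theta<\infty$, put $c=1$. If $\theta=\infty$, put $\beta_0=t-\sum_{i\in I}\beta_i$, which does not depend on $I\in\mathcal I$, and pick a $\kappa$-rough $c$ with $\log c\in[\beta_0,\beta_0+\xi]$, with probability proportional to $1/c$. By (\ref{eq:rough}), this probability is $(1+o(1))e^\gamma(\log\kappa)/(\xi c)$. Those of the integers $r_I=c\prod_{i\in I}p_i$, $I\in\mathcal I$, which lie in $V$ form a bundle of scale $P$ and bounded size, since they divide $c\prod_ip_i\le\kappa^{1+o(1)}P\le KP$.

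For $r\in V$, let $M(r)$ be the integral, over all these choices, of the number of $I$ with $r_I=r$. As $\nu^*\ge\rho$, we get a lower bound on $M(r)$ by choosing $\sigma_I$ according to $\rho$. In the new coordinates, $d\rho\,dt$ is
\[\frac t{\theta'}\cdot\frac{d\beta_1\cdots d\beta_l}{l!\,\beta_1\cdots\beta_l}\quad(\theta<\infty),\qquad e^{-\gamma}\,\frac{d\beta_0\,d\beta_1\cdots d\beta_l}{l!\,\beta_1\cdots\beta_l}\quad(\theta=\infty).\]
Each of the $l!$ orderings of the primes in the type of $r$ contributes a cube of side $\xi$, which lies inside the range of integration. Multiplying by the probabilities above, and using $t/\theta'\sim\log\kappa$ when $\theta<\infty$, we get $M(r)\ge(1-o(1))(\log\kappa)/r$ in both cases.

If $I,I'\in\mathcal I$ are distinct, there is some $i\in I'\setminus I$. Given all the other choices, at most one value of $p_i$ makes $r_{I'}$ equal to a prescribed integer, and this value has probability $o(1)$. Hence the bundles containing $r$ have mass $(1-o(1))M(r)$, while those containing both $r$ and a given $r'\ne r$ have mass $o(M(r))$.

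Multiply all masses by $(1+o(1))P/\log\kappa$, so that each $r\in V$ has weight at least $1$. Then delete each $r$ from the bundles containing it, independently and with the probability that makes its weight exactly $1$. Every pair now has weight $o(1)$, so Kahn's theorem covers $V$ by at most
\[(1+o(1))\,C(\theta')\left(\log\frac P{P'}+\eta^2\right)\frac P{\log\kappa}=(1+O(\eta))\,C(\theta')\,\frac{P-P'}{\log k}\]
bundles. This is (b). Since $C(\theta')\to C(\theta)$ as $\eta\to0$, Lemma~\ref{lem:count} completes the proof.
\end{proof}

We now consider colorings. A progression is {\it rainbow} if no two of its terms share a color. The {\it sub-Ramsey number} $sr(m,k)$ is the least $n$ for which every coloring of $[n]$ with color classes of size at most $m$ has a rainbow $k$-term progression. It was introduced by Alon, Caro and Tuza \cite{ACT}, and the best bounds known for general $m\ge2$ are
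\[mk^2\ll sr(m,k)\ll mk^2\log k,\]
due to Fox, Jungi\'c and Radoi\v ci\'c \cite{FJR} and to Conlon, Fox and Sudakov \cite{CFS}, respectively. A closely related quantity is the least $t=T_k$ such that, for every $m$, every coloring of $[tm]$ with $t$ classes of size $m$ has a rainbow $k$-term progression. Jungi\'c et al.~\cite{JLMNR} conjectured that $T_k=\Theta(k^2)$, but Geneson \cite{G26} showed that $T_k=\Theta(k^2\log k)$. Joining integers of the same color gives a graph with at most $(m-1)n/2$ edges, so Theorem~\ref{thm:lower} yields explicit constants in the upper bounds.

\begin{corollary}
As $k\to\infty$, uniformly in $m\ge2$,
\[sr(m,k)\le\left(\frac6{\pi^2}+o(1)\right)(m-1)k^2\log k\quad\text{and}\quad T_k\le\left(\frac6{\pi^2}+o(1)\right)k^2\log k.\]
\end{corollary}

Geneson's construction shows that $sr(m,k)$ has order $mk^2\log k$ for each fixed $m\ge4$. For large $m$, we can do much better, because a large set cannot have many of its differences among the edge lengths that matter. The double logarithm in the next lemma has the same source as that in the work of Ramar\'e and Ruzsa \cite{RR} and Matom\"aki \cite{Ma} on sums of dense subsets of the primes.

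\begin{lemma}\label{lem:dense}
Let $k$ be large and $D\ge\exp(\log^4k)$. Let $S$ be the set of integers $\pm jd$ with $1\le j<k$ and $d$ a $k$-rough integer in $(D/4,D/2]$. If $m\ge n/k^3$ and $A\subseteq[n]$ has at most $m$ elements, then the number of pairs $x,y\in A$ with $x-y\in S$ is $O(\delta m^2)$, where $\delta=\log\log k/\log k$.
\end{lemma}

\begin{proof}
Let $h=\lceil\log k\rceil$. Call an integer {\it bad} if it is divisible by at least $h^2$ primes in $(h^4,k]$, so that $0$ is bad. We claim that if no difference between two of $x_1,\dots,x_h\in[n]$ is bad, then at most $O(\delta)^hn$ integers $y\in[n]$ have $x_i-y\in S$ for all $i$.

Let $\mathcal P$ be the set of primes in $(h^4,k]$ dividing none of these differences. Fewer than $h^4$ primes in this range are excluded, so $\sum_{p\in\mathcal P}1/p\ge\log(1/\delta)-O(1)$. Split $[n]$ into intervals of length between $D/16$ and $D/8$ and fix one of them, $J$. Among the $y\in J$ with $x_i-y\in S$, the quantity $|x_i-y|$ varies by a factor of at most $3/2$. So there is $U_i$ such that, for all these $y$, the $k$-smooth part $j_i$ of $x_i-y$ lies in $[U_i,3U_i]\cap[1,k)$. Let $E$ be the event that $j_i$ lies in this range for all $i$.

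Suppose first that $y$ is uniformly distributed modulo $\prod_{p\le k}q_p$, where $q_p\le k^2$ is the least power of $p$ which is at least $k$. This residue determines whether $E$ holds. Condition on $y$ modulo $q_p$ for all $p\notin\mathcal P$. Then $E$ requires the factor $j_i'<k$ of $j_i$ composed of primes in $\mathcal P$ to lie in a fixed interval $[U_i',3U_i']$. The $x_i$ are distinct modulo each $p\in\mathcal P$, so given values $j_1',\dots,j_h'$ can only occur if they are pairwise coprime, and then they occur with probability at most
\[\frac1{j_1'\cdots j_h'}\prod_{p\in\mathcal P,\ p\nmid j_1'\cdots j_h'}\left(1-\frac hp\right)\le\frac2{j_1'\cdots j_h'}\prod_{p\in\mathcal P}\left(1-\frac hp\right)\le\frac{O(\delta)^h}{j_1'\cdots j_h'}.\]
Here we used that at most $2h^2$ primes, all exceeding $h^4$, divide $j_1'\cdots j_h'$. The reciprocals of the integers in any interval $[U,3U]$ sum to at most $3$, so $\mathbb P(E)\le O(\delta)^h$.

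To pass to $y$ uniform in $J$, fix $j_1,\dots,j_h<k$. For $p\le k$, let $B_p$ be the event that, for some $i$, the powers of $p$ in $x_i-y$ and $j_i$ differ. In the model above, the $B_p$ are independent and $\sum_p\mathbb P(B_p)\le h\log_2k+h\sum_{p\le k}1/p\le2h^2$. Put $L=16h^2$. An intersection of at most $L$ of the $B_p$ has period at most $k^{2L}$, so its probabilities in $J$ and in the model differ by at most $k^{2L}/|J|$. By the Bonferroni inequalities, the probability in $J$ that no $B_p$ occurs exceeds that in the model by at most
\[\frac{(2h^2)^{L+1}}{(L+1)!}+\frac{k^{3L}}{|J|}\le2e^{-L}.\]
Summing over the at most $k^h\le e^{h^2}$ choices of $j_1,\dots,j_h$ gives a total error smaller than $\delta^h$. This proves the claim.

The number of bad integers in $[-n,n]$ is at most
\[1+\frac{2n}{(h^2)!}\Big(\sum_{p\le k}\frac1p\Big)^{h^2}\le ne^{-h^2}.\]
Hence at most $h^2m^{h-1}ne^{-h^2}\le(\delta m)^h$ tuples in $A^h$ have a bad difference. Writing $N(y)$ for the number of $x\in A$ with $x-y\in S$, we deduce from the claim that $\sum_{y\in[n]}N(y)^h\le O(\delta m)^hn$. By H\"older's inequality,
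\[\sum_{y\in A}N(y)\ll m^{1-1/h}n^{1/h}\delta m\le k^{3/h}\delta m^2\ll\delta m^2,\]
as required.
\end{proof}

The matching construction comes from a periodic coloring. As in \cite{G26}, we reserve disjoint residue classes modulo a prime for the different edge lengths.

\begin{lemma}\label{lem:periodic}
For large $k$, there are integers $M$ and $J$ with $M/J\gg k\log\log k$ and a coloring of $\mathbb Z_M$, with classes of size at most $9$, which has the following property. Every $k$-term progression of integers with difference $d$ contains terms $x-jd$, $x$, $x+jd$, with $1\le j\le J$, whose residues have the same color.
\end{lemma}

\begin{proof}
Let $R$ be the product of the primes up to $(\log k)^{1/3}$ and let $H=R^a$, where $a=\lceil\log_2R\rceil$. Then $H=k^{o(1)}$ and $R/\varphi(R)\gg\log\log k$, where $\varphi$ is Euler's function. Let $S_0\subset\mathbb Z_{HR}$ consist of $0$ and the residues $Hb$ with $b$ coprime to $R$, so that $|S_0|\le2\varphi(R)$.

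Every integer $d$ has a multiple $j_0d\in S_0$ with $1\le j_0\le H$. To see this, let $g=\gcd(d,HR)$. If $g\ge R$, take $j_0=HR/g$. Otherwise, every prime appears in $g$ with exponent less than $a$. Then $g\mid H$ and $d/g$ is coprime to $R$, so we may take $j_0=H/g$.

Choose primes $\ell\in[400\varphi(R),800\varphi(R)]$, $q\in[1000R,2000R]$ and $p\in[k/(4\ell),k/(2\ell)]$. They are distinct and coprime to $R$, and $\ell^2\ge R$. Put
\[M_1=HR\ell^2p,\qquad M=M_1q,\qquad J=100H\ell^2q=k^{o(1)}.\]
Then $M/J=Rp/100\gg k\log\log k$.

For $u\in\{p,q\}$, call $s$ {\it short modulo $u$} if it is congruent to a nonzero integer of absolute value at most $u/100$. There are at most $u/50$ short residues. By Dirichlet's approximation theorem, if $u\nmid d$, then $j'd$ is short for some $1\le j'\le100$. Given a list of at most $u/40$ short residues $s$ and an interval of $\lfloor u/3\rfloor$ residues, we can greedily choose disjoint triples $\{c_s-s,c_s,c_s+s\}$ inside the interval. Indeed, at each step there are at least $u/3-1-u/50$ candidates for $c_s$, of which at most $9u/40$ are ruled out.

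Color $\mathbb Z_q$ by choosing such a triple for every short residue, making each triple a class and leaving all other residues as singletons.

Next, let $S$ be the set of $s\in\mathbb Z_{M_1}$ which are divisible by $\ell^2$, short modulo $p$ and lie, modulo $HR$, in $j'S_0$ for some $1\le j'\le100$. Then $|S|\le4\varphi(R)p\le\ell p/100$, so $S$ can be split into parts $S^{(b)}$, $b\in\mathbb Z_\ell$, each of size at most $p/40$. Let $S'$ consist of the at most $p/50$ elements of $S$ divisible by $HR$. Take disjoint intervals $I_0,I_1,I_2$ of $\lfloor p/3\rfloor$ residues modulo $p$. For each $v\in\{0,1\}$ and each $b$, choose disjoint triples in $I_v$ for the elements $s\in S^{(b)}$, with centers $c_{s,v}$, and put
\[X_{s,v}=\{x\in\mathbb Z_{M_1}:x\equiv c_{s,v}\ (\mathrm{mod}\ p),\ \lfloor x/\ell^v\rfloor\equiv b\ (\mathrm{mod}\ \ell)\}.\]
Similarly, choose disjoint triples in $I_2$ for the elements $s\in S'$, with centers $c_{s,2}$, and let $X_{s,2}$ be the set of $x$ with $x\equiv c_{s,2}\pmod p$.

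The triples $\{x-s,x,x+s\}$ with $x\in X_{s,v}$ are pairwise disjoint. Indeed, the residue of a point modulo $p$ determines $v$. If $v\le1$, its residue modulo $\ell^2$ then determines $b$. The residue modulo $p$ now determines $s$ and the position of the point in its triple. Color $\mathbb Z_{M_1}$ with these triples as classes, leaving all other residues as singletons, and give $\mathbb Z_M=\mathbb Z_{M_1}\times\mathbb Z_q$ the product coloring.

Since $\ell p+2J\le k$, it is enough to find a suitable $x$ among any $\ell p$ consecutive terms of a progression of difference $d$. There are three cases.

If $p\nmid d$ and the exact power of $\ell$ in $d$ is $\ell^v$ with $v\le1$, take $j=j'j_0\ell^2q$. Here $j_0\le H$ is chosen so that $j_0\ell^2qd\in S_0$, and then $j'\le100$ so that $s=jd$ is short modulo $p$. Then $s\in S$ and $q\mid s$, and by the Chinese remainder theorem one of the $\ell p$ terms lies in $X_{s,v}$.

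If $p\nmid d$ and $\ell^2\mid d$, take $j=j'HRq\le J$ with $s=jd$ short modulo $p$. Then $s\in S'$ and $q\mid s$, and one of the terms lies in $X_{s,2}$.

If $p\mid d$, take $j=j'HR\ell^2\le J$, so that $M_1\mid jd$. If also $q\mid d$, then any term will do. Otherwise, choose $j'$ so that $s=jd$ is short modulo $q$ and take a term congruent to $c_s$ modulo $q$.
\end{proof}

These two lemmas determine the order of the sub-Ramsey number for large $m$.

\begin{theorem}\label{thm:sr}
There are positive constants $c$ and $c'$ such that, for all sufficiently large $k$ and all $m\ge\exp(\log^4k)$,
\[c'mk^2\log\log k\le sr(m,k)\le cmk^2\log\log k.\]
The lower bound holds for every $m\ge9$.
\end{theorem}

\begin{proof}
For the lower bound, let $B=M\lfloor m/9\rfloor$ and color $x$ by the pair consisting of $\lfloor x/B\rfloor$ and its color in Lemma~\ref{lem:periodic}. Each color is used at most $m$ times. If $d\le B/(2J)$, then two of the terms $x-jd$, $x$, $x+jd$ given by the lemma also have the same value of $\lfloor\cdot/B\rfloor$. Hence there is no rainbow $k$-term progression in $[n]$ for $n\le(k-1)B/(2J)$, and this quantity is $\gg mk^2\log\log k$.

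For the upper bound, let $t=\lfloor ck^2\log\log k\rfloor\le k^3$ and $n=tm$, and consider a coloring of $[n]$ with classes of size at most $m$. By merging small classes, we may assume that there are at most $2t$ of them. By (\ref{eq:rough}), there are $\gg nD/\log k=ntm/(k\log k)$ progressions with first term at most $n/2$ and a $k$-rough difference in $(D/4,D/2]$. As in \cite{CFS}, a pair $\{x,y\}$ determines the difference of any such progression containing it, and so lies in at most $k$ of them. It lies in none unless $x-y$ is in the set $S$ of Lemma~\ref{lem:dense}. Applying that lemma to each class, the number of these progressions which are not rainbow is
\[\ll kt\delta m^2=\frac{nmk\log\log k}{\log k}.\]
If $c$ is large enough, this is less than the total number.
\end{proof}

In particular, $O(k^2\log\log k)$ colors force a rainbow $k$-term progression in a coloring with equal classes of size at least $\exp(\log^4k)$, even though $T_k$ has order $k^2\log k$.

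Some questions remain. We have no closed form for $C(\theta)$, and we have not found the asymptotics of $f(n,k)$ at the discontinuities of $C$ or when $n=O(k\log k)$. Nor do we know how $sr(m,k)/(mk^2)$ falls from order $\log k$ to order $\log\log k$ as $m$ grows from a constant to $\exp(\log^4k)$.

\begin{thebibliography}{99}

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, and T. Tao, Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond, arXiv:2605.00301.

\bibitem{ACT} N. Alon, Y. Caro, and Z. Tuza, Sub-Ramsey numbers for arithmetic progressions, {\it Graphs Combin.} {\bf 5} (1989), 307--314.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, Independent arithmetic progressions, arXiv:1901.05084; also Section 2 of Short proofs of some extremal results III, {\it Random Structures Algorithms} {\bf 57} (2020), 958--982.

\bibitem{FJR} J. Fox, V. Jungi\'c, and R. Radoi\v ci\'c, Sub-Ramsey numbers for arithmetic progressions and Schur triples, {\it Integers} {\bf 7}(2) (2007), A12.

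\bibitem{G26} J. Geneson, The order of long rainbow arithmetic progressions, arXiv:2607.15116.

\bibitem{JLMNR} V. Jungi\'c, J. Licht (Fox), M. Mahdian, J. Ne\v set\v ril, and R. Radoi\v ci\'c, Rainbow arithmetic progressions and anti-Ramsey results, {\it Combin. Probab. Comput.} {\bf 12} (2003), 599--620.

\bibitem{Ka} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\it Random Structures Algorithms} {\bf 8} (1996), 149--157.

\bibitem{Lu} D. Lubell, A short proof of Sperner's lemma, {\it J. Combin. Theory} {\bf 1} (1966), 299.

\bibitem{Ma} K. Matom\"aki, Sums of positive density subsets of the primes, {\it Acta Arith.} {\bf 159} (2013), 201--225.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, Additive properties of dense subsets of sifted sequences, {\it J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 559--581.

\bibitem{Te} G. Tenenbaum, {\bf Introduction to analytic and probabilistic number theory}, third edition, Graduate Studies in Mathematics, 163, American Mathematical Society, Providence, RI, 2015.

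\bibitem{Tu} P. Tur\'an, Eine Extremalaufgabe aus der Graphentheorie, {\it Mat. Fiz. Lapok} {\bf 48} (1941), 436--452.

\end{thebibliography}
\end{document}
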